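\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\Cm}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\cl}{{\mathfrak c}}

\begin{document}
\title{Non-radiative finite-energy solutions to 3D defocusing energy subcritical wave systems\footnote{MSC classes: 35L71, 35B40, 35B44.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the 3D wave system $\partial_t^2u-\Delta u+\nabla P(u)=0$, where $P$ is positive and homogeneous of degree $p+1$. For $P=|u|^{p+1}/(p+1)$ and $3<p<5$ it is an open question whether all finite-energy solutions scatter. We prove that scattering fails for convex potentials on $\Rm^n$ which are arbitrarily close to this one in $C^k$, for every $3<p<5$ and every $k$, with $n$ large. The counterexamples are radial, have positive energy, and radiate none of it:
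\[
 \lim_{t\to+\infty}\int_{|x|>t-R}\left(|\nabla u|^2+|u_t|^2\right)dx=0\quad\hbox{for all }R\in\Rm .
\]
Their whole energy trails the light cone at a distance $t^\beta$, where $\beta$ is any prescribed number between $\frac{2(p-2)}{p+1}$ and $1$. The same method gives finite time blow-up, for the same kind of potentials, for every $p>5$. The unperturbed equation is not settled here.
\end{abstract}

\section{Introduction and Main Results}

\subsection{Background and topics}

For $3<p<5$ the defocusing wave equation
\begin{equation}\label{scalar}
 \partial_t^2u-\Delta u+|u|^{p-1}u=0,\qquad (t,x)\in\Rm\times\Rm^3,
\end{equation}
has a global solution for all data of finite energy. The basic question about these solutions is whether each of them scatters, that is, approaches a free wave in $\dot H^1\times L^2$. It is stated as open in Shen \cite{inward}, and we know of no answer in this range of $p$, even for radial data. We first recall the partial results.

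\paragraph{Scattering under additional assumptions} Localized solutions scatter by the conformal identity; see Strauss \cite{strauss} and Ginibre-Velo \cite{conformal}. Shen \cite{nonradial} weakened the localization to finiteness of the energy with weight $|x|^\kappa$, $\kappa>\frac{5-p}{2}$. For radial data $\kappa>\frac{5-p}{p+1}$ suffices \cite{distribution}. Dodson \cite{dodson} treated all radial data in the critical Sobolev space. Dodson-Lawrie-Mendelson-Murphy \cite{dlmm} treated general solutions which stay bounded in that space.

\paragraph{Retarded energy} With finite energy alone, a solution is known to scatter in every exterior region $\{|x|>t-R\}$; see \cite{distribution,exterior}. Scattering can therefore fail only if some energy falls further and further behind the light cone. Shen \cite{distribution} calls this part the retarded energy. He proves in the radial case that it lags by more than $t^\beta$ for each $\beta$ below
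\[
 \beta_0=\frac{2(p-2)}{p+1}.
\]
No solution with retarded energy is known when $3<p<5$.

\paragraph{Non-radiative solutions} The channel of energy method of Duyckaerts-Kenig-Merle \cite{dkm} rests on the classification of solutions which send no energy to an exterior region. In the subcritical case Shen \cite{weakly} showed that radial solutions of this kind with data in the critical Sobolev space are stationary in that region. He also found self-similar examples outside the critical space. These live in $\{|x|>|t|\}$ and have infinite energy near the origin. They indicate that in the energy space the nonlinearity may remain dominant at large scales. The extreme form of this behaviour would be a global solution of finite energy all of whose energy is retarded.

\paragraph{Topics of this work} We construct such solutions for the systems
\[
 \partial_t^2u-\Delta u+\nabla P(u)=0,\qquad u:\Rm\times\Rm^3\to\Rm^n,\qquad (CP1)
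\]
where $P$ is an arbitrarily small perturbation of $P_*(y)=|y|^{p+1}/(p+1)$ with the same homogeneity. These systems have the same scaling and Lorentz symmetries as \eqref{scalar}. They obey the same energy, Morawetz and conformal identities, and the same radial flux formulae. Hence no argument which relies only on these features can prove scattering in the energy space.

\paragraph{Interpretation} The following picture guided the construction but is not used in the proofs. The energy sits in a layer of width $t^\beta$, in which $u$ oscillates about $t^{(\beta-\beta_0)/2}$ times. For $\beta>\beta_0$ the layer thus behaves like a relativistic gas. It is slowed down by a thin medium of small total energy, much like the blast wave of Blandford-McKee \cite{bm}. This requires an exchange of wave action between the components of $u$. The forces needed for the exchange are smaller than $|u|^p$ by a power of $t$, so a small change of the potential can supply them.

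\subsection{Potentials and non-radiative solutions}

Let $k\ge2$. A \emph{potential of class $C^k$} is a function $P:\Rm^n\to\Rm$ which is positively homogeneous of degree $p+1$, and is positive and $C^k$ on the unit sphere. For a homogeneous function we write $\|P\|_k=\|P\|_{C^k(S^{n-1})}$. If $\|P-P_*\|_2$ is small, then $P$ is strictly convex. The energy density and the energy of a solution are
\[
 e(u)=\tfrac12|u_t|^2+\tfrac12|\nabla u|^2+P(u),\qquad E(u)=\int_{\Rm^3}e(u)\,dx.
\]

\begin{definition}
A global finite-energy solution to (CP1) is \emph{totally non-radiative} in the positive time direction if
\[
 \lim_{t\to+\infty}\int_{|x|>t-R}e(u)(t,x)\,dx=0\qquad\hbox{for every }R\in\Rm.
\]
\end{definition}

\subsection{Main results}

\paragraph{Failure of scattering} Our main result is the following.

\begin{theorem}\label{main 1}
Let $3<p<5$, $\beta_0<\beta<1$ and $k\ge2$. There is an integer $n$ with the following property. For every $\eps>0$ there exist a potential $P$ of class $C^k$ on $\Rm^n$ with $\|P-P_*\|_k<\eps$, and a global radial solution $u$ to (CP1) with energy $0<E<\infty$, such that
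\begin{itemize}
\item[(a)] $u$ is totally non-radiative in the positive time direction;
\item[(b)] for every $y\ge0$,
\[
 \lim_{t\to+\infty}\int_{|x|<t-y(2t)^\beta}e(u)(t,x)\,dx=(1+y)^{-1/\beta}E;
\]
\item[(c)] $u$ does not scatter in $\dot H^1\times L^2$ as $t\to+\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
Rescaling $u$ gives examples of any positive energy for the same $P$. By (b), the exponent $\beta_0$ of \cite{distribution} cannot be raised by any argument which applies to these potentials.
\end{remark}

\begin{remark}
The theorem does not decide the question for \eqref{scalar}, nor for $P=P_*$ with $n>1$. The potential is chosen together with the solution, and $n$ grows with $k$.
\end{remark}

\paragraph{Blow-up in the supercritical case} The proof passes through a general statement, Proposition \ref{realization}, which turns a solution of a few linear balance laws into a solution to (CP1). It has a second application.

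\begin{theorem}\label{main 2}
Let $p>5$ and $k\ge2$. There is an integer $n$ such that for every $\eps>0$ there exist a potential $P$ of class $C^k$ on $\Rm^n$ with $\|P-P_*\|_k<\eps$, and compactly supported radial data in $C^{k+3}\times C^{k+2}$, for which (CP1) has no global $C^2$ solution.
\end{theorem}

\paragraph{Relation to earlier constructions} Tao \cite{tao} proved blow-up for a 3D defocusing system for each $p>5$. We borrow his strategy: prescribe $|u|^2$ and the stress tensor, realize them by an isometric embedding, and define the potential last. His solution is discretely self-similar, and his potential is smooth but is not required to be convex or close to $P_*$. Our solutions oscillate faster and faster, so that their directions $u/|u|$ accumulate on themselves. What is new is a way to keep the oscillations on the dispersion relation of $P_*$ and their images separated, together with the flow of Section \ref{sec: nonradiative}. The embedding step is due to Nash \cite{nash} and G\"unther \cite{gunther}. The link between rapid oscillations and relativistic fluids was used by Shao-Wei-Zhang \cite{swz} to prove blow-up for the unperturbed complex-valued equation with large $p$ in higher dimensions. See \cite{swz2} for the real-valued equation.

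\section{Preliminary Results}

We write $r=|x|$, $\rho=r^2$, $s=t-r$, $v=t+r$ and $\Box=\partial_t^2-\Delta$. We identify $\Cm$ with $\Rm^2$. For a map $\omega$ into a Euclidean space, $d\omega^2$ is the symmetric tensor $\langle d\omega,d\omega\rangle$. We fix a smooth decreasing function $\theta$ with $\theta=1$ on $(-\infty,\frac14]$, $\theta(\frac13)<1$ and $\theta=0$ on $[\frac12,\infty)$.

\subsection{Technical lemmata}

The first two lemmata are proved in Appendix A.

\begin{lemma}[Nash, G\"unther]\label{nash}
For each integer $\kappa\ge2$ there are $\eps_\kappa,C_\kappa>0$ with the following property. If $h$ is a symmetric tensor on $\Rm^2$ with $\|h\|_{C^{\kappa+1}}\le\eps_\kappa$, then there is $\Theta:\Rm^2\to\Cm^8$ with $|\Theta|=1$, $d\Theta^2=I+h$ and $\|\Theta\|_{C^\kappa}\le C_\kappa$.
\end{lemma}

\begin{lemma}\label{curve}
Let $J\ge4$. There are $\lambda_1,\dots,\lambda_J$, as close to $1$ as we wish and with $\sum\lambda_l^2=J$, such that the curve $\gamma(\tau)=J^{-1/2}(e^{i\lambda_l\tau})_{l=1}^J$ satisfies, for some $c>0$,
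\[
 |\gamma(\tau)-\gamma(\tau')|\ge c\min\left\{|\tau-\tau'|,\ |\tau-\tau'|^{-2/(J-1)}\right\}.
\]
\end{lemma}

We also use Whitney's extension theorem \cite[Chapter VI]{stein}. If $\Omega\subset\Rm^2$ is a closed region of the form \eqref{omega} below, there is a linear extension operator $C^\kappa(\Omega)\to C^\kappa(\Rm^2)$. Its norm stays bounded when $\Omega$ is dilated by a large factor.

\subsection{Local theory in the energy space}\label{sec: local}

Let $3<p<5$. Every potential satisfies $P(y)\simeq|y|^{p+1}$ and
\[
|\nabla P(y)-\nabla P(y')|\lesssim(|y|+|y'|)^{p-1}|y-y'|.
\]
So the usual fixed-point argument in $L^{2p/(p-3)}L^{2p}$, based on the Strichartz estimates \cite{strichartz}, applies to (CP1) exactly as to \eqref{scalar}; see for instance \cite{weakly}. Finite-energy data give a unique global solution, and its energy is conserved. Its $L^{2p/(p-3)}L^{2p}$ norm on a bounded time interval is controlled by the energy. Solutions in this class obey finite speed of propagation.

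\subsection{Balance laws}

Let $M$ and $V$ be smooth functions of $(t,\rho)$, and let $g$ be a smooth symmetric tensor in these variables. They will play the roles of $|u|^2$, $P(u)$ and $du^2$. With $g_{ss}=g(\partial_s,\partial_s)$ and so on, put
\[
 a=r^2g_{ss},\qquad b=r^2g_{vv},\qquad W=r^2V.
\]
We call $(M,g,V)$ a \emph{state} if
\begin{equation}\label{balance}
\begin{gathered}
 g_{sv}=\frac{p+1}4V+\frac18\Box M,\\
 2\partial_va+r^{1-p}\partial_s(r^{p-1}W)=\frac r4\Box M,\qquad
 2\partial_sb+r^{1-p}\partial_v(r^{p-1}W)=-\frac r4\Box M .
\end{gathered}
\end{equation}
These equations are linear and invariant under time translation. A pair $(g,V)$ which solves them with $M=0$ is called a \emph{flow}.

\begin{lemma}\label{compatibility}
Let $(M,g,V)$ be a state, and let $u$ be a $C^2$ map of $(t,\rho)$ with $|u|^2=M$ and $du^2=g$. Then $\langle\Box u,u\rangle=-(p+1)V$ and $\langle\Box u,du\rangle=-dV$.
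\end{lemma}
\begin{proof}
We have $\frac12\Box M=\langle\Box u,u\rangle+4g_{sv}$, which gives the first identity. From $\Box u=4u_{sv}+\frac2r(u_s-u_v)$ we obtain
\[
 r^2\langle\Box u,u_s\rangle=2\partial_va-2rg_{sv},\qquad r^2\langle\Box u,u_v\rangle=2\partial_sb+2rg_{sv}.
\]
By \eqref{balance} the right hand sides equal $-r^2V_s$ and $-r^2V_v$. This proves the second identity for $r>0$, and by continuity on the axis.
\end{proof}

The next lemma allows us to attach any $M$ to a flow.

\begin{lemma}\label{correction}
Given $M$, define
\[
 V^*(t,r)=-\frac14\int_0^1\lambda^{\frac{p+1}2}(\Box M)(t,\lambda r)\,d\lambda,\qquad
 g^*=-2(V^*+\rho V^*_\rho)\,dt^2+\tfrac12V^*_\rho\,d\rho^2 .
\]
Then $(M,g^*,V^*)$ is a state, and $g^*_{ss}=g^*_{vv}=-V^*/2$.
\end{lemma}
\begin{proof}
In the variables $(t,r)$ we have $g^*=-(2V^*+rV^*_r)dt^2+rV_r^*dr^2$. Hence $g^*_{ss}=g^*_{vv}=-V^*/2$ and $g^*_{sv}=-\frac12(V^*+rV^*_r)$. Each of the three equations \eqref{balance} then reduces to $rV_r^*+\frac{p+3}2V^*=-\frac14\Box M$, which $V^*$ solves.
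\end{proof}

Since $b$ and $r^{p-1}W$ vanish on the axis $s=v$, a flow is determined by $a$:
\begin{equation}\label{integrate}
 W=2r^{1-p}\int_s^v\left(r^{p-1}\partial_va\right)(s',v)\,ds',\qquad
 b=\frac12\int_s^v\Big(\partial_vW+\frac{p-1}{2r}W\Big)(s',v)\,ds'.
\end{equation}
Conversely, let $a$ be a smooth function which agrees near the axis with the component $a$ of some flow. Then \eqref{integrate} defines a flow. Off the axis, the tensor $g$ of a flow is positive definite exactly when $a>0$ and $ab>(\frac{p+1}4W)^2$.

Our basic positive flows are averages of time translates of a uniformly expanding fluid.

\begin{lemma}\label{hubble}
Let $p>3$, $q=\frac{3(p+1)}{p+3}$, $0<\alpha<q+1$ and $\tau_\lambda=((t+\lambda)^2-\rho)^{1/2}$. Then
\[
 V^\alpha=\int_0^\infty\lambda^{\alpha-1}\tau_\lambda^{-2q}\,d\lambda,\qquad
 g^\alpha=(p+1)\int_0^\infty\lambda^{\alpha-1}\tau_\lambda^{-2q}\,d\tau_\lambda^2\;d\lambda
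\]
is a flow on $\{0\le r<t\}$. Here $V^\alpha$ is positive and homogeneous of degree $\alpha-2q$ in $(t,r)$, and $g^\alpha$ is positive definite in the variables $(t,\rho)$, also on the axis. For $0<s\le3v/4$ we have
\[
 a^\alpha\simeq v^{3-q}s^{\alpha-q-1},\qquad |(s\partial_s)^i(v\partial_v)^la^\alpha|\lesssim_{i,l}a^\alpha,\qquad b^\alpha\gtrsim v^{\alpha+2-2q}.
\]
\end{lemma}
\begin{proof}
For $V=\tau_0^{-2q}=(sv)^{-q}$ and $g=(p+1)V\,d\tau_0^2$ we have
\[
 (g_{ss},g_{sv},g_{vv})=\tfrac{p+1}4V\cdot(v/s,\,1,\,s/v).
\]
The left hand side of the equation for $a$ in \eqref{balance} equals $\frac{r^2V}{2s}\left(3(p+1)-(p+3)q\right)=0$. The equation for $b$ is checked in the same way. So this pair is a flow, and so is any average of its translates. The integrals converge because $q+1<2q$. The covectors $\tau_\lambda d\tau_\lambda=(t+\lambda)dt-\frac12d\rho$ are not all parallel, which gives positivity. Finally
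\begin{align*}
 a^\alpha&=\tfrac{p+1}4r^2\int_0^\infty\lambda^{\alpha-1}(s+\lambda)^{-q-1}(v+\lambda)^{1-q}d\lambda,\\
 b^\alpha&=\tfrac{p+1}4r^2\int_0^\infty\lambda^{\alpha-1}(s+\lambda)^{1-q}(v+\lambda)^{-q-1}d\lambda.
\end{align*}
The first integral is comparable to its part $\lambda\simeq s$, and the second is bounded below by its part $\lambda\simeq v$. Differentiation under the integral sign gives the derivative bounds.
\end{proof}

\section{From states to solutions}\label{sec: realization}

\subsection{Admissible states}

A \emph{chart} on a radial space-time region consists of smooth coordinates $\xi=(X,Y)$, which are functions of $(t,\rho)$, and a smooth function $Z>0$. We require that $\xi$ map the region onto a set
\begin{equation}\label{omega}
 \Omega=\{X\ge X_0,\ Y_-(X)\le Y\le Y_+(X)\},
\end{equation}
where $X_0\ge2$, the functions $Y_\pm$ are Lipschitz, and $Y_+-Y_-\ge1$. We also require that on radial functions
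\[
 Z\Box=A^{il}\partial_i\partial_l+A^i\partial_i,
\]
where $A^{il}$, $A^i$ and $\nabla\log Z$ are bounded together with all their derivatives. In this section derivatives and matrices of tensors refer to $\xi$. We write $f\prec h$ if for each $i\ge0$ there is $C_i$ with $|\nabla^if|\le C_iX^{C_i}h$.

For a state with $M>0$ we define the local frequency $N$ and the normalized tensor $G$ by
\[
 N^2=ZM^{\frac{p-1}2},\qquad G=\frac{g}{MN^2}.
\]

\begin{definition}
A state is \emph{admissible}, with exponent $\nu\in(0,1)$, if for large $X$
\begin{itemize}
\item[(A1)] $e^{\nu X}\le N\le e^{X/\nu}$ and $\nabla\log M\prec1$;
\item[(A2)] $G\prec1$ and $G\ge X^{-C}I$ for some $C$;
\item[(A3)] $|(p+1)VM^{-\frac{p+1}2}-1|\le e^{-\nu X}$.
\end{itemize}
\end{definition}

\begin{proposition}\label{realization}
Let $(M,g,V)$ be admissible and let $k\ge2$. There is $n=n(\nu,k)$ with the following property. For every $\eps>0$ there exist $j_0$, a potential $P$ of class $C^k$ on $\Rm^n$ with $\|P-P_*\|_k<\eps$, and a radial $C^{k+3}$ solution $u$ to (CP1) in the region $X\ge j_0$, such that
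\[
 |u|^2=M,\qquad du^2=g,\qquad P(u)=V.
\]
\end{proposition}

The rest of this section contains the proof. Put $K=2+1/\nu$ and fix an integer $J\ge120K(k+1)/\nu$. For integers $j$ set
\begin{equation}\label{parameters}
 \mu_j=e^{-\nu j/10},\qquad\delta_j=e^{-3Kj/J},\qquad\hbox{so that}\quad\delta_j^{-(k+1)}\le\mu_j^{-1/4}.
\end{equation}
Take $\lambda_l$ and $\gamma$ from Lemma \ref{curve}. The integer $j_0$ is chosen last, and from now on $\Omega$ denotes the part $X\ge j_0$ of \eqref{omega}. Constants $C$ do not depend on $j$ or $j_0$. We measure functions on $\Omega$ at the scale of one wavelength:
\[
 \|\varphi\|_{j,\kappa}=\sup_{|X-j|\le1}\ \sum_{i\le\kappa}N^{-i}|\nabla^i\varphi|.
\]
Note that $N^{-1}\lesssim\mu_j^{10}$ where $|X-j|\le2$. We have $A^{il}g_{il}=4Zg_{sv}$. So the first equation of \eqref{balance}, (A1) and (A3) give
\begin{equation}\label{trace}
 A^{il}G_{il}=(p+1)VM^{-\frac{p+1}2}+\frac{Z\Box M}{2MN^2}=1+O(\mu_j^{10}).
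\end{equation}

\subsection{Construction of the map}

\paragraph{Cells} Fix $0\le\chi\in C_0^\infty((-1,1))$ with $\sum_{i\in\mathbb Z}\chi(\cdot-i)^2=1$. For $Q=(j,i_1,i_2)\in\mathbb Z^3$ with $j\ge j_0$ let
\[
 \chi_Q(\xi)=\chi(X-j)\,\chi(\mu_j^{-3}X-i_1)\,\chi(\mu_j^{-3}Y-i_2).
\]
We keep those $Q$ for which the support of $\chi_Q$ meets $\Omega$, and call them cells. Then $\sum\chi_Q^2=1$ on $\Omega$. We call $j$ the generation of $Q$, and the class of $Q$ modulo $2$ its colour. There are eight colours, and cells of the same colour have disjoint supports. Each generation has $O(j\mu_j^{-6})\le e^j$ cells.

Let $S_Q$ be the square of side $4\mu_j^3$ centred at $\mu_j^3(i_1,i_2)$. Pick $\xi_Q\in\Omega\cap\operatorname{supp}\chi_Q$ and put $N_Q=N(\xi_Q)$. On $S_Q\cap\Omega$ we have $N/N_Q=1+O(j^C\mu_j^3)$.

\paragraph{Two families of plane waves} Define $G_Q$ by
\[
 (1-\mu_j^2)G_Q+\mu_j^2I=G(\xi_Q).
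\]
By (A2) its eigenvalues lie between $j^{-C}$ and $j^C$. Write $G_Q=\frac12(e_1\otimes e_1+e_2\otimes e_2)$ with covectors $e_1,e_2$, and let $A_Q(e)=A^{il}(\xi_Q)e_ie_l$. Rotating the pair $(e_1,e_2)$ by an element of $SO(2)$ preserves $G_Q$, and a quarter turn exchanges $A_Q(e_1)$ and $A_Q(e_2)$. So we may assume that these two numbers are equal. By \eqref{trace},
\begin{equation}\label{onshell}
 A_Q(e_1)=A_Q(e_2)=1+O(\mu_j).
\end{equation}
Define an affine isomorphism of $\Rm^2$ by
\[
 \tau_Q(\xi)=\left(N_Q\,e_1\cdot(\xi-\xi_Q)+c_Q,\ N_Q\,e_2\cdot(\xi-\xi_Q)\right).
\]
The set $\tau_Q(S_Q)$ has diameter at most $e^{j/\nu}$. We choose the constants $c_Q$ so that, within generation $j$, these sets are disjoint and lie in the disc $B_j=\{|\tau|\le e^{Kj}\}$. Finally let
\[
 \Gamma_j(\tau)=2^{-1/2}\left(\cos(1/j)\,\gamma(\tau_1),\ \sin(1/j)\,\gamma(\tau_1),\ \gamma(\tau_2)\right)\in\Cm^{3J}.
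\]
Then $|\Gamma_j|=1$ and $d\Gamma_j^2=\frac12(d\tau_1^2+d\tau_2^2)$. Thus $d(\Gamma_j\circ\tau_Q)^2=N_Q^2G_Q$.

\paragraph{Exact correction} Let
\[
 h=\frac gM-\frac14(d\log M)^2-\sum_Qd\chi_Q^2,\qquad R_Q=\mu_j^{-2}\left(N_Q^{-2}h-G(\xi_Q)\right).
\]
We have $N^{-2}h=G+O(j^C\mu_j^{14})$, and $S_Q$ has side $4\mu_j^3$. Consequently, in the variable $\zeta=N_Q\xi$, the $C^{k+4}$ norm of the matrix $R_Q$ on $S_Q\cap\Omega$ is at most $j^C\mu_j$. Multiply $R_Q$ by a cut-off supported in $S_Q$ and equal to $1$ on $\operatorname{supp}\chi_Q$, extend it to $\Rm^2$, and apply Lemma \ref{nash} in the variable $\zeta$ with $\kappa=k+3$. We obtain a map $\Theta_Q$ into the unit sphere of $\Cm^8$ with
\[
 d\Theta_Q^2=N_Q^2(I+R_Q)\ \hbox{ on }\Omega\cap\operatorname{supp}\chi_Q,\qquad|\nabla^i\Theta_Q|\le CN_Q^i\quad(i\le k+3).
\]
The map
\[
 \omega_Q=\left(\sqrt{1-\mu_j^2}\;\Gamma_j\circ\tau_Q,\ \mu_j\Theta_Q\right)\in\Cm^{3J}\times\Cm^8
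\]
then satisfies $|\omega_Q|=1$ and $d\omega_Q^2=h$ on $\Omega\cap\operatorname{supp}\chi_Q$.

Let $\Rm^n$ be the product of eight copies of $\Cm^{3J}\times\Cm^8$, one for each colour. Let $\omega:\Omega\to\Rm^n$ be the map whose block of colour $\cl$ is the sum of $\chi_Q\omega_Q$ over the cells of that colour. Then $|\omega|=1$ and $d\omega^2=h+\sum d\chi_Q^2$. Therefore
\[
 u=\sqrt M\,\omega\quad\hbox{satisfies}\quad|u|^2=M,\quad du^2=g.
\]
We also have $\|\omega\|_{j,k+3}\le j^C$.

\paragraph{The error} Let $D$ be the diagonal matrix which multiplies the $l$-th coordinate of each copy of $\gamma$ by $\lambda_l^2$, and acts as the identity on each $\Cm^8$. Put
\[
 P_0(y)=\frac1{p+1}\langle y,Dy\rangle^{\frac{p+1}2}.
\]
We take the $\lambda_l$ so close to $1$ that $\|P_0-P_*\|_k<\eps/2$. Since $\sum\lambda_l^2=J$, we have $\langle\omega,D\omega\rangle=1$. Hence $\nabla P_0(u)=M^{p/2}D\omega$. Define $f$ by
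\begin{equation}\label{def f}
 -\Box u=M^{p/2}(D\omega+f).
\end{equation}

\begin{lemma}\label{error}
Let $V_1=\langle f,\omega\rangle/(p+1)$. Then $\|f\|_{j,k+1}+\|V_1\|_{j,k+1}\le j^C\mu_j$ and $dV_1=\langle f,d\omega\rangle$.
\end{lemma}
\begin{proof}
Since $ZM^{p/2}=\sqrt MN^2$, we have $f=-N^{-2}M^{-1/2}Z\Box(\sqrt M\omega)-D\omega$. Consider the contribution of one cell. A term in which at most one derivative falls on $\omega_Q$ is $O(j^C\mu_j^{-3}N^{-1})$. All terms containing $\Theta_Q$ are $O(j^C\mu_j)$. What remains is
\[
 -\chi_Q\sqrt{1-\mu_j^2}\,\left(N^{-2}A^{il}\partial_i\partial_l+D\right)(\Gamma_j\circ\tau_Q).
\]
On a coordinate with phase $\lambda_{l'}N_Q\,e\cdot\xi$, where $e$ is $e_1$ or $e_2$, the operator in brackets is multiplication by $\lambda_{l'}^2(1-N_Q^2N^{-2}A^{il}e_ie_l)$. This is $O(j^C\mu_j)$ by \eqref{onshell}. Applying $N^{-1}\nabla$ up to $k+1$ times changes these bounds by a factor $j^C$. This proves the estimates.

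Lemma \ref{compatibility} and \eqref{def f} give
\begin{align*}
 V&=M^{\frac{p+1}2}\Big(\frac1{p+1}+V_1\Big),\\
 dV&=M^{\frac{p+1}2}\Big(\tfrac12\left(1+(p+1)V_1\right)d\log M+\langle f,d\omega\rangle\Big).
\end{align*}
Here we used $\langle D\omega,d\omega\rangle=0$. Differentiate the first formula and compare it with the second.
\end{proof}

\subsection{Construction of the potential}

It remains to find a small homogeneous function whose gradient at $\omega(\xi)$ is $f(\xi)$. This is possible because different sheets of the image of $\omega$ are separated by $\delta_j$, which is far larger than $\mu_j$.

\begin{lemma}\label{extension}
Let $1\le\kappa\le k+1$. There are linear maps $\Ec_j$, $j\ge j_0$, which send $C^\kappa$ functions on $\Omega$ to $C^\kappa$ functions on $\Rm^n\setminus\{0\}$ homogeneous of degree zero, such that
\[
 \|\Ec_j\varphi\|_\kappa\le j^C\mu_j^{-1/4}\|\varphi\|_{j,\kappa}.
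\]
Moreover, for each $\xi=(X,Y)\in\Omega$:
\begin{itemize}
\item[(i)] $\Ec_j\varphi$ vanishes near $\omega(\xi)$ unless $|j-X|<1$;
\item[(ii)] $\sum_j\Ec_j\varphi(\omega(\xi))=\varphi(\xi)$;
\item[(iii)] if $\varphi$ and $d\varphi$ vanish at $\xi$, then $\nabla\Ec_j\varphi(\omega(\xi))=0$.
\end{itemize}
\end{lemma}
\begin{proof}
We first invert $\Gamma_j$. By Lemma \ref{curve},
\begin{equation}\label{separation}
 |\Gamma_j(\tau)-\Gamma_j(\tau')|\ge c\min\left\{|\tau-\tau'|,\ e^{-2Kj/(J-1)}\right\},\qquad\tau,\tau'\in B_j.
\end{equation}
The second entry of the minimum is much larger than $\delta_j$. Let $U_j\subset\Cm^{3J}$ be the open $\delta_j$-neighbourhood of $\Gamma_j(B_j)$. If $|z-\Gamma_j(\tau)|<\delta_j$ with $\tau\in B_j$, put
\[
 \pi_j(z)=\tau+\lambda_1^{-1}\left(\arg(z_1e^{-i\lambda_1\tau_1}),\ \arg(z_{2J+1}e^{-i\lambda_1\tau_2})\right),
\]
with principal values of the argument. By \eqref{separation}, two choices of $\tau$ differ by $O(\delta_j)$. The two resulting values of $\pi_j(z)$ then differ by a small element of $\frac{2\pi}{\lambda_1}\mathbb Z^2$, so they coincide. Thus $\pi_j$ is a well-defined smooth map on $U_j$. Its derivatives are bounded uniformly in $j$, and $\pi_j\circ\Gamma_j$ is the identity on $B_j$.

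Choose $\phi_j\in C_0^\infty(U_j)$ equal to $1$ near $\Gamma_j(B_j)$, with $|\nabla^i\phi_j|\lesssim_i\delta_j^{-i}$. The middle block of $\Gamma_{j'}$ has norm $2^{-1/2}\sin(1/j')$, and $\delta_j\ll j^{-2}$. Therefore
\begin{equation}\label{generations}
 U_j\cap\Gamma_{j'}(\Rm^2)=\emptyset\qquad(j'\ne j).
\end{equation}

At every point of $\Omega$ some $\chi_Q$ exceeds $1/3$. So we can define a partition of unity by
\[
 \psi_Q=\frac{1-\theta(\chi_Q)}{\sum_{Q'}(1-\theta(\chi_{Q'}))},
\]
and $\chi_Q\ge1/4$ on the support of $\psi_Q$. Extend $\psi_Q\varphi$ from $\Omega$ to $\Rm^2$, in the variable $N_Q\xi$, and cut it off. This gives a function $\varphi_Q$ which is supported inside $S_Q$, equals $\psi_Q\varphi$ on $\Omega$, and depends linearly on $\varphi$. Let $\varphi_{j,\cl}$ be the sum of $\varphi_Q\circ\tau_Q^{-1}$ over the cells of generation $j$ and colour $\cl$. The summands have disjoint supports, so
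\[
 \|\varphi_{j,\cl}\|_{C^\kappa(\Rm^2)}\le j^C\|\varphi\|_{j,\kappa}.
\]
For $y\in\Rm^n$ let $y^\cl\in\Cm^{3J}$ be the first part of its block of colour $\cl$. Define
\[
 \Ec_j\varphi(y)=\sum_\cl\left(1-\theta\Big(\frac{4|y^\cl|}{|y|}\Big)\right)\cdot\big(\phi_j\cdot\varphi_{j,\cl}\circ\pi_j\big)\Big(\frac{y^\cl}{|y^\cl|}\Big).
\]
The norm bound follows from \eqref{parameters}.

Now let $y=\omega(\xi)$ and fix a colour $\cl$. If $y^\cl=0$, the corresponding term vanishes near $y$. Otherwise there is exactly one cell $Q$ of colour $\cl$ with $\chi_Q(\xi)>0$. If $j'$ is its generation, then $|j'-X|<1$ and $y^\cl/|y^\cl|=\Gamma_{j'}(\tau_Q(\xi))$. By \eqref{generations} the term vanishes near $y$ unless $j=j'$. This gives (i).

When $j=j'$, the term is near $y$ the product of the first cut-off with $\varphi_Q\circ\tau_Q^{-1}\circ\pi_j(y^\cl/|y^\cl|)$, and the argument of $\varphi_Q$ at $y$ is $\xi$. This gives (iii). If $\psi_Q(\xi)\ne0$, then $|y^\cl|>1/8$ and the cut-off equals $1$. So the value of the term is $\psi_Q(\xi)\varphi(\xi)$ in all cases, which gives (ii).
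\end{proof}

\begin{proof}[Proof of Proposition \ref{realization}]
Write $\Ec=\sum_j\Ec_j$. First let
\[
 P_1(y)=|y|^{p+1}\Ec V_1(y).
\]
By Lemmata \ref{error} and \ref{extension}, the $j$-th term is $O(j^C\mu_j^{3/4})$ in $C^{k+1}$, and $P_1\circ\omega=V_1$. Put $f'=f-(\nabla P_1)\circ\omega$. By (i) we have $\|f'\|_{j,k}\le j^C\mu_j^{3/4}$. Euler's identity for $P_1$ and the relation $dV_1=\langle f,d\omega\rangle$ give
\begin{equation}\label{normal}
 \langle f',\omega\rangle=0,\qquad\langle f',d\omega\rangle=0,\qquad\hbox{hence}\quad\langle df',\omega\rangle=0 .
\end{equation}
Next, applying $\Ec$ to each component of $f'$, let
\[
 P_2(y)=|y|^p\,\langle\Ec f'(y),y\rangle .
\]
Its $j$-th term is $O(j^C\mu_j^{1/2})$ in $C^k$. Fix $\xi$ and put $\varphi=\langle f'(\cdot),\omega(\xi)\rangle$. By \eqref{normal}, $\varphi$ and $d\varphi$ vanish at $\xi$. So (ii) and (iii) give
\[
 \nabla P_2(\omega(\xi))=p\,\varphi(\xi)\,\omega(\xi)+f'(\xi)+\nabla\Ec\varphi(\omega(\xi))=f'(\xi).
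\]
Let $P=P_0+P_1+P_2$. Then $\nabla P(\omega)=D\omega+f$. By homogeneity and \eqref{def f} we get $\Box u+\nabla P(u)=0$. Euler's identity and Lemma \ref{compatibility} give $P(u)=V$. Finally
\[
 \|P_1+P_2\|_k\le\sum_{j\ge j_0}j^C\mu_j^{1/2}<\eps/2
\]
for $j_0$ large. We may assume that $\eps$ is small, and then $P$ is positive on the sphere.
\end{proof}

\section{Non-radiative solutions in the energy space}\label{sec: nonradiative}

In this section $3<p<5$ and $\beta_0<\beta<1$. We work in the cone $\{t\ge T,\ r\le t\}$ with $T$ large, and set
\[
 m=1+\frac1\beta\in(2,3),\qquad\sigma=s+v^\beta,\qquad\ell=\frac{v^\beta}\sigma\in(0,1].
\]
In the region $s\le3v/4$ we write $f=\Oc(h)$ if $|(\sigma\partial_s)^i(v\partial_v)^lf|\lesssim_{i,l}h$ for all $i$ and $l$. If $f=\Oc(v^{c_1}\sigma^{-c_2})$ with $c_2>1$, then
\begin{equation}\label{rule}
 \int_s^{3v/4}f(s',v)\,ds'=\Oc(v^{c_1}\sigma^{1-c_2}).
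\end{equation}
Fix $0<c<\min\{q-2,\,m-2\}$ and put $w=(\sigma/v)^c$.

\subsection{A flow with retarded energy}

\paragraph{The layer} Let $(g_1,V^{(1)})$ be the flow given by \eqref{integrate} and
\[
 a_1=\theta(s/v)\Big(1-\frac1{\log v}\Big)\,v\,\sigma^{-m}.
\]
It vanishes for $s\ge v/2$. The factor $1-1/\log v$ makes the layer gain a small amount of energy through the cone $s=0$. This keeps the potential energy density positive up to the cone.

\begin{lemma}\label{layer}
In the region $s\le3v/4$ we have
\begin{align}
 W_1&=2\beta\sigma^{1-m}\left[\Big(1-\frac1{\log v}\Big)(1-\ell)+\frac1{\log^2v}+\Oc(w)\right],\label{W1}\\
 b_1&=\beta^2v^{-1}\sigma^{2-m}\left[\frac{p-1}{1-\beta}-(p+\beta)\ell+\ell^2+\Oc\Big(w+\frac1{\log v}\Big)\right].\label{b1}
\end{align}
There is $z_1>0$ such that, for $s\le z_1v$ and $T$ large, $W_1\gtrsim\sigma^{1-m}\log^{-2}v$, and the matrix of $v\sigma^{m-2}g_1$ in the frame $(\sigma\partial_s,v\partial_v)$ is uniformly positive definite.
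\end{lemma}
\begin{proof}
In \eqref{integrate} we replace $\theta$ by $1$, replace $r$ by $v/2$, and extend the integrals to $+\infty$. By \eqref{rule} and $c<m-2$, this produces relative errors $\Oc(w)$. Since $m-1=1/\beta$,
\[
 W_1=2\,\partial_v\left[\beta\Big(1-\frac1{\log v}\Big)v\sigma^{1-m}\right]+\Oc(\sigma^{1-m}w).
\]
Using $v\partial_v\sigma=\beta\ell\sigma$ we obtain \eqref{W1}. In particular $W_1=2\beta s\sigma^{-m}+\Oc\big(\sigma^{1-m}(w+1/\log v)\big)$. The main term of $b_1$ is therefore
\[
 \frac\beta v\int_s^\infty\left((p-1)s'\sigma^{-m}-(1+\beta)v^\beta s'\sigma^{-m-1}\right)ds',\qquad\sigma=s'+v^\beta .
\]
Evaluating this integral gives \eqref{b1}.

If $s\le v^\beta$, then $w\lesssim v^{-c(1-\beta)}\ll\log^{-2}v$. If $v^\beta\le s\le z_1v$, then $1-\ell\ge1/2$ and $w$ is small. In both cases \eqref{W1} gives the lower bound for $W_1$. Next,
\[
 a_1b_1-\Big(\frac{p+1}4W_1\Big)^2=\beta^2\sigma^{2-2m}\left[\mathcal D(\ell)+O\Big(w+\frac1{\log v}\Big)\right],
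\]
where
\[
 \mathcal D(\ell)=\frac{p-1}{1-\beta}-(p+\beta)\ell+\ell^2-\frac{(p+1)^2}4(1-\ell)^2.
\]
This polynomial is concave. Since $1-\beta<\frac{5-p}{p+1}$, we have
\[
 \mathcal D(0)>\frac{(p+1)(p^2-9)}{4(5-p)}>0,\qquad\mathcal D(1)=\beta\Big(\frac{p-1}{1-\beta}-1\Big)>0 .
\]
So $\mathcal D$ is positive on $[0,1]$. The matrix in the statement has bounded entries, and its first diagonal entry and its determinant are bounded below by positive constants.
\end{proof}

\paragraph{The interior} Take $\alpha=2q-2-1/\beta$ in Lemma \ref{hubble}. We have $2<q<9/4$ and $1<1/\beta<2$, so $0<\alpha<q+1$. The lemma gives $a^\alpha\simeq vs^{-m}(s/v)^{q-2}$. Let $(g_2,V^{(2)})$ be the flow given by \eqref{integrate} and
\[
 a_2=\left(1-\theta(s/v^\beta)\right)a^\alpha .
\]
It coincides with $(g^\alpha,V^\alpha)$ for $s\ge v^\beta$. By \eqref{rule}, in the region $s\le3v/4$,
\begin{equation}\label{small2}
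 a_2=\Oc(v\sigma^{-m}w),\qquad W_2=\Oc(\sigma^{1-m}w),\qquad b_2=\Oc(v^{-1}\sigma^{2-m}w).
\end{equation}

We now put
\[
 (g_0,V_0)=(g_1,V^{(1)})+\Lambda\,(g_2,V^{(2)}),
\]
choosing first $\Lambda$ and then $T$ large. There are three regions.
\begin{itemize}
\item For $s\ge z_1v$, the flow $(g^\alpha,V^\alpha)$ is positive and homogeneous, and the first flow is bounded by a fixed multiple of it. So the second flow dominates when $\Lambda$ is large.
\item For $v^\beta\le s\le z_1v$, the second flow is positive. The lower bounds of Lemma \ref{layer} therefore persist.
\item For $s\le v^\beta$, the second flow is smaller than the first by a power of $v$, by \eqref{small2}. Again the lower bounds persist.
\end{itemize}
Hence, for $s\le3v/4$,
\begin{equation}\label{summary}
 V_0=\Oc(v^{-2}\sigma^{1-m}),\qquad V_0\gtrsim v^{-2}\sigma^{1-m}\log^{-2}v,
\end{equation}
and the matrix of $v\sigma^{m-2}g_0$ in the frame $(\sigma\partial_s,v\partial_v)$ is $\Oc(1)$ and uniformly positive definite. For $s\ge v/2$ the flow equals $\Lambda(g^\alpha,V^\alpha)$.

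\subsection{An admissible state}

\paragraph{The chart} Let
\[
 Z=t^2-\rho+t^{1+\beta}\simeq\sigma v,\qquad X=\log t,\qquad Y=\log Z.
\]
The cone becomes the region $(1+\beta)X\le Y\le\log(e^{2X}+e^{(1+\beta)X})$, $X\ge\log T$. The coefficients of $Z\Box$ are
\begin{gather*}
 A^{XX}=\frac Z{t^2},\qquad A^{XY}=\frac{Z_t}t,\qquad A^{YY}=\frac{Z_t^2-4\rho}Z,\\
 A^X=-\frac Z{t^2},\qquad A^Y=\Box Z-A^{YY}.
\end{gather*}
We have $Z_t^2-4\rho=4Z+4\beta t^{1+\beta}+(1+\beta)^2t^{2\beta}$. So all coefficients are polynomials in the bounded functions $e^{Y-2X}$, $e^{(1+\beta)X-Y}$ and $e^{(\beta-1)X}$. Thus we have a chart.

For $s\le3v/4$, the matrix of the derivatives of $(X,Y)$ along $(\sigma\partial_s,v\partial_v)$ is $\Oc(1)$. Its determinant has absolute value $\sigma vr/(tZ)\simeq1$. So this frame is equivalent to $(\partial_X,\partial_Y)$, with bounds on all derivatives. For $s\ge v/2$ the same is true of the frame $(t\partial_t,t^2\partial_\rho)$.

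\paragraph{The state} Define
\[
 M=\left((p+1)V_0\right)^{\frac2{p+1}},\qquad g=g_0+g^*,\qquad V=V_0+V^*,
\]
with $g^*$ and $V^*$ from Lemma \ref{correction}. This is a state.

\begin{lemma}\label{admissible}
The state $(M,g,V)$ is admissible with any exponent $0<\nu<(\beta-\beta_0)/2$.
\end{lemma}
\begin{proof}
By \eqref{summary} and homogeneity near the axis, $\nabla\log M\prec1$. Moreover
\[
 N^2\gtrsim\sigma v\left(v^{-2}\sigma^{-1/\beta}\right)^{\frac{p-1}{p+1}}\log^{-2}v\ge v^{\beta-\beta_0}\log^{-2}v .
\]
In the last step we used $\sigma\ge v^\beta$. This is allowed because $\beta>\beta_0>\frac{p-1}{p+1}$, so that the exponent of $\sigma$ is positive. Clearly $N\lesssim t$. This proves (A1).

Let $M_0=(v^{-2}\sigma^{1-m})^{2/(p+1)}$. It is comparable to $M$ up to a power of $X$, and $\Box M\prec M_0/(\sigma v)$. For $s\le3v/4$ we write
\[
 V^*=-\tfrac14\,r^{-\frac{p+3}2}\int_s^t(t-s')^{\frac{p+1}2}(\Box M)(t,t-s')\,ds' .
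\]
We differentiate this formula in the variables $(t,s)$. Since $M_0$ is a negative power of $\sigma$, we obtain $V^*\prec M/v^2$. Now $g^*_{ss}=g^*_{vv}=-V^*/2$ and $g^*_{sv}=\frac{p+1}4V^*+\frac18\Box M$. It follows that, in the chart,
\[
 g^*\prec M,\qquad V^*\prec M/Z .
\]
For $s\ge v/2$ the same bounds hold by homogeneity. Since $MN^2=(p+1)ZV_0$, we get
\[
 G-\frac{g_0}{(p+1)ZV_0}\prec N^{-2},\qquad\frac{V^*}{V_0}\prec N^{-2}.
\]
Together with the bounds on $g_0$ and $V_0$, these give (A2) and (A3).
\end{proof}

\subsection{Proof of Theorem \ref{main 1}}

Proposition \ref{realization} gives a potential $P$ and a radial classical solution $\tilde u$ in a cone $\{t\ge T',\ r\le t\}$.

\paragraph{Energy inside the cone} We have $e(\tilde u)=g_{ss}+g_{vv}+V$. The correction of Lemma \ref{correction} contributes nothing to this sum. So $r^2e(\tilde u)=a_0+b_0+W_0$, where the subscript refers to the flow $(g_0,V_0)$. Throughout the cone,
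\[
 b_0+W_0\lesssim\sigma^{1-m},\qquad a_0\lesssim t\sigma^{-m}.
\]
At time $t$ the integral of $b_0+W_0$ in $r$ is thus $O(t^{\beta-1})$. In the integral of $a_0$ we substitute $s=(2t)^\beta y'$. Then $(2t)^\beta a_0\to(1+y')^{-m}$, and dominated convergence gives
\begin{equation}\label{inside}
 \lim_{t\to\infty}\int_{|x|<t-y(2t)^\beta}e(\tilde u)\,dx=E\,(1+y)^{-1/\beta},\qquad E=4\pi\beta,\quad y\ge0 .
\end{equation}
The potential energy inside the cone tends to zero. On the cone itself, \eqref{W1} and \eqref{small2} give
\begin{equation}\label{boundary}
 |\tilde u(t,t)|^{p+1}\lesssim t^{-3}\log^{-2}t .
\end{equation}

\paragraph{Extension to the whole space} For each large integer $l$, let $u_l$ be the solution to (CP1) with the following data at time $l$. For $r\le l$ they are those of $\tilde u$. For $r>l$ they are $(\tilde u(l,l)\,l/r,\ 0)$. The energy of the outer part is
\[
 O\left(l\,|\tilde u(l,l)|^2+l^3|\tilde u(l,l)|^{p+1}\right).
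\]
This tends to zero by \eqref{boundary}, because $p<5$. Thus $E(u_l)\to E$. By finite speed of propagation, $u_l=\tilde u$ in $\{T'\le t\le l,\ r\le t\}$.

By the bounds of Subsection \ref{sec: local} and Rellich's theorem, a subsequence of $(u_l)$ converges weakly and almost everywhere. Its limit $u$ is radial and solves (CP1) in the sense of distributions. It has bounded energy, and belongs to $L^{2p/(p-3)}L^{2p}$ on bounded time intervals. So $u$ is a global finite-energy solution. It equals $\tilde u$ in the cone, and $E(u)\le E$ by lower semicontinuity.

\paragraph{Conclusion} Taking $y=0$ in \eqref{inside} shows that $E(u)=E$. Then \eqref{inside} is (b). For any $R$ and any $y>0$, the region $|x|>t-R$ lies outside $|x|<t-y(2t)^\beta$ for large $t$. Letting $y\to0^+$ gives (a).

Finally, suppose that $u$ approaches a free wave $u_L$ in $\dot H^1\times L^2$. By the strong Huygens principle and density, the energy of $u_L$ in $|x|<t-R$ tends to zero as $R\to\infty$, uniformly for $t\ge0$. Together with (a), this forces $u_L=0$. But the potential energy of $u$ tends to zero, so $\|\nabla_{t,x}u(t)\|_{L^2}^2\to2E>0$. This contradiction proves (c). \qed

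\section{Blow-up in the energy supercritical case}

We now prove Theorem \ref{main 2}. Let $p>5$. We reverse time and work in the cone $\{0<t\le T,\ r\le t\}$, with $T$ small. We use the chart
\[
 X=-\log t,\qquad Y=\rho/t^2\in[0,1],\qquad Z=t^2.
\]
The coefficients of $Z\Box$ are polynomials in $Y$. Fix
\[
 0<\eta<\min\Big\{\frac{p-5}{p-1},\ 3-q\Big\},\qquad\alpha=2q-3+\eta,\qquad m=q+1-\alpha\in(1,2).
\]

\paragraph{A positive flow on the closed cone} Let $z=s/v$. By Lemma \ref{hubble}, $a^\alpha=v^{\eta-1}\phi^\alpha(z)$, where $\phi^\alpha\simeq z^{-m}$ for $z\le3/4$. For a small $z_0>0$ put
\[
 \phi(z)=\phi^\alpha\big(z+z_0\theta(z/z_0)\big).
\]
Let $(g_0,V_0)$ be the flow given by \eqref{integrate} and $a=v^{\eta-1}\phi(z)$. It is homogeneous and smooth on the closed cone. For $z\ge z_0$ it equals $(g^\alpha,V^\alpha)$, so it is positive there.

Now let $z\le z_0$ and $v=1$. All constants below are independent of $z_0$. We have $|\phi|+(z+z_0)|\phi'|\lesssim(z+z_0)^{-m}$. Since $m<2$, integration by parts gives
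\begin{align*}
 W&=2\int_z^1\Big(\frac{1-z'}{1-z}\Big)^{p-1}\left[(\eta-1)\phi-z'\phi'\right]dz'\\
 &=2z\phi(z)+2\eta\int_z^1\phi\,dz'+O(1).
\end{align*}
Since $m>1$, we conclude that $W\simeq z_0^{1-m}$ and $|\partial_vW|\lesssim z_0^{1-m}$. Then \eqref{integrate} and Lemma \ref{hubble} give
\[
 b(z)=b^\alpha(z_0)+O(z_0^{2-m})\gtrsim1 .
\]
Hence $ab\gtrsim z_0^{-m}\gg z_0^{2-2m}\simeq W^2$ if $z_0$ is small. So $V_0>0$ and $g_0$ is positive definite on the whole closed cone.

\paragraph{Conclusion} As before, let $M=((p+1)V_0)^{2/(p+1)}$, $g=g_0+g^*$ and $V=V_0+V^*$. The quantities $M$, $g_0$, $V_0$, $g^*$ and $V^*$ are smooth and homogeneous. In particular $g^*\prec M$ and $V^*\prec M/Z$, and $g_0/(MN^2)$ is a positive definite function of $Y$ alone. Since $V_0\simeq t^{\eta-3}$,
\[
 N^2\simeq t^{-\frac{(p-5)-\eta(p-1)}{p+1}} ,
\]
and this exponent is negative. So the state is admissible.

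Proposition \ref{realization} gives a potential $P$ and a radial $C^{k+3}$ solution $u$ in a cone $\{0<t\le T',\ r\le t\}$, with $|u|^{p+1}\simeq t^{\eta-3}\to\infty$ as $t\to0^+$. Extend the data of $u(-t,x)$ at time $-T'$, from the ball of radius $T'$, to compactly supported radial data in $C^{k+3}\times C^{k+2}$. By uniqueness in backward light cones, a global $C^2$ solution with these data would equal $u(-t,x)$ for $|x|\le-t$, $-T'\le t<0$. It would then be unbounded near the origin of space-time, which is impossible. \qed

\section{Appendix A: Proofs of the Technical Lemmata}

\paragraph{Proof of Lemma \ref{nash}} We follow G\"unther \cite{gunther}. Let
\[
 \Phi_0(x)=3^{-1/2}\left(e^{ix_1},e^{ix_2},e^{i(x_1+x_2)},e^{i(x_1-x_2)}\right)\in\Rm^8 .
\]
Then $d\Phi_0^2=I$. The five vectors $\partial_i\Phi_0$ and $\partial_i\partial_l\Phi_0$, $i\le l$, are periodic and linearly independent at each point. For $\phi:\Rm^2\to\Rm^8$ put
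\begin{align*}
 F_i&=-\langle\Delta\phi,\partial_i\phi\rangle,\\
 U_{il}&=\langle\partial_i\phi,\partial_l\phi\rangle+2\langle\Delta\phi,\partial_i\partial_l\phi\rangle-2\langle\nabla\partial_i\phi,\nabla\partial_l\phi\rangle .
\end{align*}
A direct calculation shows that $(1-\Delta)\langle\partial_i\phi,\partial_l\phi\rangle=\partial_iF_l+\partial_lF_i+U_{il}$. Let $\mathcal R=(1-\Delta)^{-1}$. Then $\Phi=\Phi_0+\phi$ satisfies $d\Phi^2=I+h$ as soon as
\[
 \langle\partial_i\Phi_0,\phi\rangle=-\mathcal RF_i,\qquad2\langle\partial_i\partial_l\Phi_0,\phi\rangle=\mathcal RU_{il}-h_{il}.
\]
The linear map on the left has a smooth periodic right inverse. The operator $\mathcal R$ maps $C^{\kappa-2,1/2}(\Rm^2)$ to $C^{\kappa,1/2}(\Rm^2)$, so $\mathcal RF_i$ and $\mathcal RU_{il}$ are bounded quadratic maps of $\phi\in C^{\kappa,1/2}$. For small $h$ the contraction principle gives a small solution $\phi$. The map $\Theta=8^{-1/2}(e^{i\sqrt8\,\Phi^l})_{l=1}^8$ has the required properties. \qed

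\paragraph{Proof of Lemma \ref{curve}} Let $i$ be a nonzero integer. The points $(\vartheta_2,\dots,\vartheta_J)$ of a unit cube for which
\[
 \max_l\operatorname{dist}(i\vartheta_l,\mathbb Z)<|i|^{-2/(J-1)}
\]
form a set of measure $O(i^{-2})$. By the Borel-Cantelli lemma, almost every point therefore satisfies
\[
 \max_l\operatorname{dist}(i\vartheta_l,\mathbb Z)\ge c\,|i|^{-2/(J-1)}\qquad\hbox{for all }i\ne0,
\]
with some $c>0$. Choose such a point close to $(1,\dots,1)$. Put $\lambda_l=\lambda_1\vartheta_l$, and fix $\lambda_1>0$ by $\sum\lambda_l^2=J$.

We may assume $\tau'=0$. Write $\lambda_1\tau=2\pi i+\varrho$, where $i$ is an integer and $|\varrho|\le\pi$, and let $d=|\gamma(\tau)-\gamma(0)|$. Then $|\varrho|\lesssim d$. This proves the claim if $i=0$. If $i\ne0$, then $|i|\simeq|\tau|$ and $\operatorname{dist}(i\vartheta_l,\mathbb Z)\lesssim d$ for every $l$. Hence $d\gtrsim|\tau|^{-2/(J-1)}$. \qed

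\begin{thebibliography}{99}
\bibitem{bm} R. D. Blandford and C. F. McKee. Fluid dynamics of relativistic blast waves. \textit{Phys. Fluids} 19 (1976).
\bibitem{dodson} B. Dodson. Global well-posedness for the radial, defocusing, nonlinear wave equation for $3<p<5$. \textit{Amer. J. Math.} 146 (2024).
\bibitem{dlmm} B. Dodson, A. Lawrie, D. Mendelson and J. Murphy. Scattering for defocusing energy subcritical nonlinear wave equations. arXiv:1810.03182.
\bibitem{dkm} T. Duyckaerts, C. E. Kenig and F. Merle. Classification of radial solutions of the focusing, energy-critical wave equation. \textit{Camb. J. Math.} 1 (2013).
\bibitem{conformal} J. Ginibre and G. Velo. Conformal invariance and time decay for nonlinear wave equations, II. \textit{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 47 (1987).
\bibitem{strichartz} J. Ginibre and G. Velo. Generalized Strichartz inequalities for the wave equation. \textit{J. Funct. Anal.} 133 (1995).
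\bibitem{gunther} M. G\"unther. On the perturbation problem associated to isometric embeddings of Riemannian manifolds. \textit{Ann. Global Anal. Geom.} 7 (1989).
\bibitem{nash} J. Nash. The imbedding problem for Riemannian manifolds. \textit{Ann. of Math.} 63 (1956).
\bibitem{swz} F. Shao, D. Wei and Z. Zhang. On blow-up for the supercritical defocusing nonlinear wave equation. \textit{Forum Math. Pi} 13 (2025).
\bibitem{swz2} F. Shao, D. Wei and Z. Zhang. On blow-up for the supercritical defocusing nonlinear scalar wave equation. arXiv:2610.19757.
\bibitem{distribution} R. Shen. Energy distribution of radial solutions to energy subcritical wave equation with an application on scattering theory. arXiv:1808.08656.
\bibitem{inward} R. Shen. Scattering of solutions to NLW by inward energy decay. arXiv:1909.01881.
\bibitem{nonradial} R. Shen. Inward/outward energy theory of non-radial solutions to 3D semi-linear wave equation. arXiv:1910.09805.
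\bibitem{weakly} R. Shen. Weakly non-radiative radial solutions to 3D energy subcritical wave equations. arXiv preprint, May 2020.
\bibitem{exterior} R. Shen. Exterior scattering of non-radial solutions to energy subcritical wave equations. arXiv:2009.13991.
\bibitem{stein} E. M. Stein. \textit{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.
\bibitem{strauss} W. A. Strauss. Decay and asymptotics for $\Box u=F(u)$. \textit{J. Funct. Anal.} 2 (1968).
\bibitem{tao} T. Tao. Finite-time blowup for a supercritical defocusing nonlinear wave system. \textit{Anal. PDE} 9 (2016).
\end{thebibliography}

\end{document}
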